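\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Glauber Dynamics Finds the AMP Fixed Point: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rajaraman and Wu proved that Glauber dynamics for the tempered spiked Wigner posterior, started anywhere, reaches the correlation predicted by Approximate Message Passing (AMP) in $\widetilde O(N^4)$ steps. Their theorem assumes that the Sherrington--Kirkpatrick (SK) model at the same temperature mixes rapidly.

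We give a short proof of this theorem that uses only textbook tools. It has three parts:
\begin{enumerate}
\item A single Gaussian interpolation locates the SK magnetization to within $O(N^{-1/2})$, at every $\beta<1$ and in every field.
\item Consequently, the Hubbard--Stratonovich field has one well on the half-line, up to a bounded perturbation.
\item Consequently, Glauber dynamics has a spectral gap on even functions.
\end{enumerate}
The proof needs a weaker mixing hypothesis and lowers the running time to $\widetilde O(N^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A common way to estimate a hidden signal is to run a local Markov chain on the posterior and report the state it reaches. Such chains may need exponential time to mix, yet in experiments they do as well as message passing \cite{DKMZ11}. Rajaraman and Wu \cite{RW25} proved a sharp result of this kind for the spiked Wigner model. Their argument follows the trajectory of an auxiliary chain and draws on several substantial results about spin glasses.

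\begin{question}
Does the performance of Glauber dynamics in this model follow from an elementary estimate at equilibrium?
\end{question}

We show that it does. Fix a spike $x\in\{\pm1\}^N$ and a signal strength $\lambda>0$. Let $W\sim\mathrm{GOE}(N)$, with entries of variance $1/N$ off the diagonal and $2/N$ on it. We observe $M=W+\frac{\lambda}{N}xx^\top$ and run Glauber dynamics for
\[
\mu(\sigma)\propto\exp\Big(\frac\beta2\sigma^\top M\sigma\Big),\qquad \sigma\in\{\pm1\}^N .
\]
At $\beta=\lambda$ this is the posterior under the uniform prior. The quantity of interest is $|R(\sigma,x)|$, where $R(\sigma,\tau)=\frac1N\sigma^\top\tau$.

\paragraph{The fixed point.}
Let $g$ be a standard Gaussian. For $\beta<1$ and $h\ge0$, define $q(h)\in[0,1]$ and $\phi(h)$ by
\begin{equation}\label{eq:qphi}
q(h)=\E\tanh^2\big(h+\beta\sqrt{q(h)}\,g\big),\qquad
\phi(h)=\E\tanh\big(h+\beta\sqrt{q(h)}\,g\big).
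\end{equation}
The first equation has a unique solution (Lemma~\ref{lem:q}). Let $\OPT=\OPT_{\beta,\lambda}$ be the largest $y\ge0$ with $y=\phi(\beta\lambda y)$. These are the fixed point equations of state evolution for mismatched AMP \cite{AKUZ19,RW25}.

\paragraph{The mixing hypothesis.}
The SK model in the field $h\in\R$ is the measure
\[
\mu_h(\sigma)=\frac1{Z(h)}\exp\Big(\frac\beta2\sigma^\top W\sigma+h\sum_i\sigma_i\Big).
\]

\begin{condition}[\textsf{PI}]\label{cond}
There is a constant $K$ such that, with probability $1-o(1)$ over $W$, Glauber dynamics for $\mu_h$ has spectral gap at least $1/(KN)$ for all $h\in\R$.
\end{condition}

The hypothesis in \cite{RW25} is a modified log-Sobolev inequality with constant $\Omega(1/N)$ for the same measures. It implies Condition~\ref{cond} (see Section~\ref{sec:prelim}). It is known for $\beta<0.295$ \cite{AKV24} and more recently for $\beta<1/2$ \cite{Wan26}, and it is expected for all $\beta<1$.

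\subsection{Main results}

The following is the main theorem of \cite{RW25}, with a weaker hypothesis and a shorter running time.

\begin{theorem}\label{thm:main}
Fix $\lambda>0$, $\eps>0$, and $\beta\in(0,1)$ with $\beta\ne1/\lambda$. Then $\OPT>0$ if $\beta>1/\lambda$, and $\OPT=0$ if $\beta<1/\lambda$. Let
\[
A=\Big\{\sigma:\big||R(\sigma,x)|-\OPT\big|>N^{-1/2+\eps}\Big\}.
\]
For some constant $c>0$, the following hold with probability $1-o(1)$ over $W$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\mu(A)\le e^{-cN^\eps}$.
\item Suppose that Condition~\ref{cond} holds. Let $(\sigma_t)$ be Glauber dynamics for $\mu$ from an arbitrary $\sigma_0$, let $T\ge N^2\log^2N$, and let $\mathbf t$ be uniform in $[0,T]$. Then $\Pr[\sigma_{\mathbf t}\in A]=o(1)$, uniformly in $\sigma_0$ and $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{RW25} the requirement is $T\ge\widetilde\Omega(N^4)$, refined to $\widetilde\Omega(N^{4-2\eps})$ in the formal statement and to $\widetilde\Omega(N^3)$ for accuracy $o(1)$. Since only $\eps<1/2$ has content, Theorem~\ref{thm:main} covers all three versions.
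\end{remark}

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:formal}, which says that the chain mixes up to a global sign in $\widetilde O(N^2)$ steps. In particular, the time need not be random, and from a uniformly random start the chain samples from $\mu$ in total variation.

\subsection{Related work}

\paragraph{Glauber dynamics for the spiked Wigner model.}
Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW24} proved weak recovery for large $\lambda$. They compared Glauber dynamics with restricted Gaussian dynamics (RGD), a chain built from the Hubbard--Stratonovich decomposition. Rajaraman and Wu \cite{RW25} found the threshold and the limiting correlation by the same route. We keep their decomposition, and we prove a functional inequality for even functions, a direction raised among their open problems. The proofs differ as follows.
\begin{enumerate}[label=(\roman*)]
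\item They quote exponential overlap concentration from \cite{JT17,Tal11} and adapt magnetization bounds from \cite{Han07}. We replace both by one interpolation, proved in full in Section~\ref{sec:mag}.
\item They need a second, finer estimate in weak fields, obtained from a two-replica computation and negative moment bounds of \cite{DW23}. We need no such estimate.
\item They track RGD as it leaves the unstable fixed point and approaches the stable one, and then transfer local stationarity between the two chains. We replace this by the law of total variance and a one-dimensional integral inequality.
\end{enumerate}
The paper \cite{RW25} also has results on RGD itself, including warm starts at $\beta\ge1$. We neither use nor reprove those.

\paragraph{The SK model at high temperature.}
Our interpolation combines the quadratic replica coupling of Guerra and Toninelli \cite{GT02} with Lata\l a's argument \cite[Section~1.4]{Tal10}, which gives exponential overlap concentration for $\beta<1/2$. The closest work is that of Kusuoka and Nakajima \cite{KN26a}. They combine Lata\l a's argument with a coupled free energy to prove overlap concentration in a region containing all $\beta<1$; see \cite{KN26b} for the whole strict de Almeida--Thouless region. Our variant puts the magnetization into the coupling and takes a fractional moment with a time-dependent exponent, a device familiar from hypercontractivity \cite{Gro75}. The free energy of $\mu$ itself is studied in \cite{Che14}.

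\paragraph{Mixing within a phase.}
That sign symmetry can be the only obstacle to mixing is classical for the Curie--Weiss model \cite{LLP10}. Gheissari, Grant and Yu \cite{GGY26} prove this for Langevin dynamics in the spherical spiked model at large signal strength. Paliy and Sohn \cite{PS26} prove rapid mixing within a phase for the Boolean posterior, at large $\lambda$ and from a warm start. Du, Huang, Mohanty and Rajaraman \cite{DHMR26} establish a weak Poincar\'e inequality for the SK model at all $\beta<1$, with consequences for the spiked Wigner model. We use none of these results. Our two-scale variance bound follows Bauerschmidt and Bodineau \cite{BB19}; see \cite{BM20} for its use in mean-field models. The one-dimensional step is a Hardy inequality \cite{Muc72} with a bounded perturbation in the manner of \cite{HS87}.

\subsection{Organization}
Section~\ref{sec:overview} outlines the argument, Section~\ref{sec:open} lists what remains open, and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:dyn} proves the main theorem from two lemmas. These are proved in Sections~\ref{sec:mag} and~\ref{sec:fixed}.

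\section{Technical Overview}\label{sec:overview}

Take $x=\one$ and put $\theta=\beta\lambda$. The measure $\mu$ is a mixture of SK models $\mu_z$ over a scalar field $z$. The density $\rho$ of $|z|$ satisfies
\[
(\log\rho)'(h)=N\big(\bar m(h)-h/\theta\big),
\]
where $\bar m(h)$ is the mean magnetization of $\mu_h$. If $\bar m$ were exactly $\phi$, then $\rho$ would increase up to $h_*=\theta\,\OPT$ and decrease afterwards.

\paragraph{Why a coarse estimate is enough.}
We show that $\bar m(h)-\phi(h)$ is typically $O(N^{-1/2})$. The drift $\phi(h)-h/\theta$ vanishes only at $0$ and $h_*$, and it does so linearly. So the error can compete with the drift only in windows of width about $N^{-1/2}$ around these points. Across such a window, $\log\rho$ changes by about $N\cdot N^{-1/2}\cdot N^{-1/2}=1$. Hence the error costs only a constant factor in $\rho$, and we never need the sign of $\bar m(h)-h/\theta$ near $0$. The total cost is an integral over $h$, so no union bound over fields is needed either.

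\paragraph{From one well to mixing.}
A density with one well satisfies a Poincar\'e inequality. An even function of $\sigma$ has the same mean under $\mu_z$ and $\mu_{-z}$, so it sees only $|z|$. Combining the Poincar\'e inequalities for $|z|$ and for $\mu_z$ gives a spectral gap for $\mu$ on even functions. The event $A$ is even, so the chain gives it nearly its equilibrium probability.

\section{Open questions}\label{sec:open}

The argument stops at two places. At $\beta=1/\lambda$ the drift no longer vanishes linearly, and for $\beta\ge1$ our magnetization estimate does not apply. It also loses a factor of order $N$ in passing from a spectral gap to a mixing time.

\begin{question}
In the setting of Theorem~\ref{thm:main}, with the log-Sobolev hypothesis of \cite{RW25}, does Glauber dynamics mix up to a global sign in $O(N\log N)$ steps?
\end{question}

\section{Preliminaries}\label{sec:prelim}

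\paragraph{Notation.}
Constants $c,C>0$ may change from line to line and depend only on $\beta,\lambda$, and on $K$ when Condition~\ref{cond} is assumed. A function on $\{\pm1\}^N$ is \emph{even} if $f(-\sigma)=f(\sigma)$. The map $\sigma\mapsto\mathrm{diag}(x)\sigma$ carries Glauber dynamics to Glauber dynamics and replaces $W$ by a matrix with the same law. We may therefore assume that $x=\one$. We write
\[
\theta=\beta\lambda,\qquad h_*=\theta\,\OPT,\qquad m(\sigma)=R(\sigma,\one),\qquad \bar m(h)=\E_{\mu_h}m .
\]

\paragraph{Markov chains.}
For a positive probability measure $\pi$ on $\{\pm1\}^N$, Glauber dynamics is the operator $Pf=\frac1N\sum_i\E_\pi[f\mid\sigma_{-i}]$. It is an average of orthogonal projections in $L^2(\pi)$, so its spectrum lies in $[0,1]$. Everything below holds both in discrete time and for the semigroup $e^{-t(I-P)}$. The Dirichlet form is $\cE_\pi(f,f')=\E_\pi[f\,(I-P)f']$, and
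\[
\cE_\pi(f):=\cE_\pi(f,f)=\frac1N\sum_i\E_\pi\Var_\pi(f\mid\sigma_{-i}).
\]
Condition~\ref{cond} says that
\begin{equation}\label{eq:PI}
\Var_{\mu_h}(f)\le KN\,\cE_{\mu_h}(f)\qquad\text{for all $h$ and $f$}.
\end{equation}
A modified log-Sobolev inequality $\cE_\pi(F,\log F)\ge\alpha\,\mathrm{Ent}_\pi(F)$ gives $\cE_\pi(f)\ge\frac\alpha2\Var_\pi(f)$, on taking $F=1+\eta f$ and letting $\eta\to0$. Thus the hypothesis of \cite{RW25} implies \eqref{eq:PI}.

\paragraph{Gaussian facts.}
We use that $\|W\|_{\mathrm{op}}\le3$ with probability $1-o(1)$. We also use the interpolation formula \cite[Section~1.3]{Tal10}, which is Gaussian integration by parts. Let $Y,Y'$ be independent centered Gaussian vectors with covariances $\Sigma,\Sigma'$, and let $H_t=\sqrt t\,Y+\sqrt{1-t}\,Y'+y$ with $y$ fixed. If $F$ is smooth with bounded first and second derivatives, then for $0<t<1$,
\begin{equation}\label{eq:interp}
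\frac{\mathrm d}{\mathrm dt}\E F(H_t)=\frac12\sum_{i,j}(\Sigma-\Sigma')_{ij}\,\E\,\partial_i\partial_jF(H_t).
\end{equation}

\section{The dynamics on even functions}\label{sec:dyn}

We prove the following stronger form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:formal}
Fix $\lambda>0$ and $\beta\in(0,1)$ with $\theta\ne1$, and let $L=L_N\to\infty$ arbitrarily slowly. With probability $1-o(1)$ over $W$, the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For all $u\ge0$,
\[
\Pr_{\sigma\sim\mu}\Big[\big||m(\sigma)|-\OPT\big|>\frac u{\sqrt N}\Big]\le Le^{-\theta u/2}+2e^{-\theta u^2/8}.
\]
\item Under Condition~\ref{cond}, for all $\sigma_0$, all $t\ge0$, and all even $f$ with values in $[0,1]$,
\[
\big|\E f(\sigma_t)-\E_\mu f\big|\le\exp\Big(CN-\frac{ct}{LN}\Big).
\]
\end{enumerate}
\end{theorem}

The two inputs are an estimate for the SK model and a fact about $\phi$.

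\begin{lemma}[Magnetization]\label{lem:mag}
Let $\beta\in(0,1)$ and $\delta=(1-\beta^2)/4$. For all $N\ge1$ and $h\ge0$,
\[
\E_W\exp\Big(\delta e^{-3/\delta}\,N\big(\bar m(h)-\phi(h)\big)^2\Big)\le\delta^{-1/2}.
\]
\end{lemma}

\begin{lemma}[Drift]\label{lem:drift}
Let $\beta\in(0,1)$ and $\theta\ne1$. Then $h_*>0$ if $\theta>1$, and $h_*=0$ if $\theta<1$. Moreover, there is $\kappa>0$ such that for all $h\ge0$,
\[
\sgn(h-h_*)\big(h/\theta-\phi(h)\big)\ge\kappa\,\ell(h),\qquad\text{where }\ell(h)=\min\{h,|h-h_*|\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claim about the positivity of $\OPT$ is in Lemma~\ref{lem:drift}. Apply Theorem~\ref{thm:formal} with $L=\log N$. Taking $u=N^\eps$ gives part (i). The indicator of $A$ is even, so $\Pr[\sigma_t\in A]\le\mu(A)+e^{-N}$ for all $t\ge CN^2\log N$. The time $\mathbf t$ falls below this threshold with probability $O(1/\log N)$, which gives part (ii).
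\end{proof}

For the sampling statement in the introduction, note that a uniformly random start makes the law of $\sigma_t$ invariant under $\sigma\mapsto-\sigma$. So Theorem~\ref{thm:formal}(ii), applied to $f=\frac12(1_S+1_{-S})$, bounds $|\Pr[\sigma_t\in S]-\mu(S)|$ for every set $S$.

\subsection{The field has one well}

Fix $W$. Draw $\sigma\sim\mu$ and an independent standard Gaussian $g$, and set
\begin{equation}\label{eq:z}
z=\theta\,m(\sigma)+\sqrt{\theta/N}\,g .
\end{equation}
The terms in $m(\sigma)^2$ cancel, so the joint density of $(\sigma,z)$ is proportional to
\[
\exp\Big(\frac\beta2\sigma^\top W\sigma+Nz\,m(\sigma)-\frac{Nz^2}{2\theta}\Big).
\]
Hence $\sigma$ has law $\mu_z$ given $z$. Since $Z(h)=Z(-h)$, the density of $|z|$ on $[0,\infty)$ is
\[
\rho(h)\propto Z(h)e^{-Nh^2/(2\theta)},\qquad\text{and so}\qquad(\log\rho)'(h)=N\big(\bar m(h)-h/\theta\big).
\]

\begin{lemma}\label{lem:well}
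There is a random variable $B=B(W)\ge0$ with $\E_WB\le C$ such that
\begin{equation}\label{eq:well}
\rho(b)\le e^{B-\sqrt N|b-a|}\,\rho(a)\qquad\text{for all $b\ge0$ and all $a$ between $h_*$ and $b$}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi(h)=\sqrt N\,|\bar m(h)-\phi(h)|$. By Lemma~\ref{lem:drift} and the inequality $y\le e^y-1$,
\[
\sgn(h-h_*)\,(\log\rho)'(h)\le\sqrt N\big(\xi(h)-\kappa\sqrt N\ell(h)\big)\le\sqrt N\,e^{\xi(h)-\kappa\sqrt N\ell(h)}-\sqrt N .
\]
Integrating over the interval with endpoints $a$ and $b$ gives \eqref{eq:well} with
\[
B=\sqrt N\int_0^\infty e^{\xi(h)-\kappa\sqrt N\ell(h)}\dd h .
\]
Lemma~\ref{lem:mag} gives $\E_We^{\xi(h)}\le C$ for every $h\ge0$. Therefore
\[
\E_WB\le C\sqrt N\int_0^\infty\big(e^{-\kappa\sqrt Nh}+e^{-\kappa\sqrt N|h-h_*|}\big)\dd h\le\frac{3C}\kappa.\qedhere
\]
\end{proof}

By Markov's inequality, $e^B\le L$ with probability $1-o(1)$. For the rest of this section we fix $W$ with $e^B\le L$ and $\|W\|_{\mathrm{op}}\le3$.

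\subsection{Concentration at equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:formal}(i)]
For $w\ge0$, \eqref{eq:well} gives
\[
\Pr\big[\big||z|-h_*\big|>w\big]=\int_{h_*}^\infty\rho(a+w)\dd a+\int_{\min\{w,h_*\}}^{h_*}\rho(a-w)\dd a\le Le^{-\sqrt Nw}.
\]
By \eqref{eq:z}, $\theta\big||m(\sigma)|-\OPT\big|\le\big||z|-h_*\big|+\sqrt{\theta/N}\,|g|$. So the event in the theorem forces $\big||z|-h_*\big|>\theta u/(2\sqrt N)$ or $|g|>\sqrt\theta\,u/2$. A union bound finishes the proof.
\end{proof}

\subsection{A spectral gap on even functions}

\begin{proof}[Proof of Theorem~\ref{thm:formal}(ii)]
Assume also that $W$ satisfies \eqref{eq:PI}. Let $f$ be even, and put $G(h)=\E_{\mu_h}f$. Since $\mu_{-h}(\sigma)=\mu_h(-\sigma)$, the function $G$ is even in $h$. By the law of total variance,
\begin{equation}\label{eq:total}
\Var_\mu(f)=\E_z\Var_{\mu_z}(f)+\Var G(|z|).
\end{equation}

We first bound the second term. Integrating $G'$ from $h_*$ to $b\ge0$ and using \eqref{eq:well},
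\[
|G(b)-G(h_*)|\sqrt{\rho(b)}\le\sqrt L\int_0^\infty e^{-\sqrt N|b-a|/2}\,|G'(a)|\sqrt{\rho(a)}\dd a .
\]
The right side is a convolution with a kernel of total mass $4\sqrt{L/N}$. Young's inequality in $L^2$ therefore gives
\[
\Var G(|z|)\le\int_0^\infty\big(G(b)-G(h_*)\big)^2\rho(b)\dd b\le\frac{16L}N\,\E_zG'(z)^2 .
\]
Now $G'(h)=\Cov_{\mu_h}(f,\sum_i\sigma_i)$, and \eqref{eq:PI} applied to $\sum_i\sigma_i$ shows that $\Var_{\mu_h}(\sum_i\sigma_i)\le KN$. By Cauchy--Schwarz, $G'(h)^2\le KN\Var_{\mu_h}(f)$. So \eqref{eq:total} becomes
\[
\Var_\mu(f)\le(1+16KL)\,\E_z\Var_{\mu_z}(f).
\]
Next, use \eqref{eq:PI} and the fact that further conditioning lowers the expected variance:
\[
\E_z\Var_{\mu_z}(f)\le K\sum_i\E\Var(f\mid\sigma_{-i},z)\le K\sum_i\E\Var(f\mid\sigma_{-i})=KN\,\cE_\mu(f).
\]
We have shown that every even $f$ satisfies $\cE_\mu(f)\ge\gamma\Var_\mu(f)$, where $\gamma^{-1}=(1+16KL)KN$.

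Since $\mu$ is invariant under $\sigma\mapsto-\sigma$, its Glauber operator $P$ preserves the space of even functions of mean zero. On this space its spectrum lies in $[0,1-\gamma]$. Hence, if $f$ is even with values in $[0,1]$,
\[
\big|P^tf(\sigma_0)-\E_\mu f\big|\le\mu(\sigma_0)^{-1/2}\,\big\|P^t(f-\E_\mu f)\big\|_{L^2(\mu)}\le\mu(\sigma_0)^{-1/2}e^{-\gamma t}.
\]
The same holds with $e^{-t(I-P)}$ in place of $P^t$. Finally, $\|M\|_{\mathrm{op}}\le3+\lambda$ gives $\mu(\sigma_0)\ge2^{-N}e^{-(3+\lambda)N}$.
\end{proof}

\section{The magnetization of the SK model at high temperature}\label{sec:mag}

We interpolate between the SK model and a product measure, and exhibit a quantity that is nonincreasing along the way. Condition~\ref{cond} is not used here.

\begin{proof}[Proof of Lemma~\ref{lem:mag}]
Write $q=q(h)$ and $\phi=\phi(h)$. With independent standard Gaussians $g_1,\dots,g_N$, let
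\[
H_t(\sigma)=\sqrt t\,\frac\beta2\sigma^\top W\sigma+\sum_i\big(h+\sqrt{1-t}\,\beta\sqrt q\,g_i\big)\sigma_i,\qquad0\le t\le1 .
\]
Let $p\propto e^{H_t}$ be the Gibbs measure, so that $p=\mu_h$ at $t=1$. Let $\langle\cdot\rangle_t$ denote the average over two independent samples $\sigma,\tau\sim p$. Define
\begin{gather*}
D(\sigma,\tau)=N\big(R(\sigma,\tau)-q\big)^2,\qquad Q(\sigma)=N\big(m(\sigma)-\phi\big)^2,\\
U_t(\sigma,\tau)=\frac{\delta+\beta^2(1-t)}2\,D(\sigma,\tau)+\frac\delta2\,Q(\sigma)+\frac\delta2\,Q(\tau),\\
X_t=\log\langle e^{U_t}\rangle_t,\qquad s_t=e^{-3t/\delta}.
\end{gather*}
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
X_t\ge\frac\delta2\langle D\rangle_t+\delta\langle Q\rangle_t .
\end{equation}
In particular $X_1\ge\delta N(\bar m(h)-\phi)^2$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\E e^{s_1X_1}\le\E e^{s_0X_0}\le\delta^{-1/2}.
\end{equation}

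\medskip\noindent\emph{The bound at $t=0$.}
Under $\E\langle\cdot\rangle_0$ the pairs $(\sigma_i,\tau_i)$ are i.i.d. By \eqref{eq:qphi}, the signs $\sigma_i$ and $\tau_i$ have mean $\phi$, and the sign $\sigma_i\tau_i$ has mean $q$. Thus each of $D$, $Q(\sigma)$, $Q(\tau)$ has the form $S^2$, where $S$ is $N^{-1/2}$ times a centered sum of $N$ independent signs. Hoeffding's lemma gives $\E e^{uS}\le e^{u^2/2}$ for all $u\in\R$. With an independent standard Gaussian $g$, it follows that
\[
\E e^{(1-\delta)S^2/2}=\E e^{\sqrt{1-\delta}\,gS}\le\E e^{(1-\delta)g^2/2}=\delta^{-1/2}.
\]
The three coefficients in $U_0$ sum to $(\beta^2+3\delta)/2=(1-\delta)/2$. By convexity of the exponential, $\E e^{s_0X_0}=\E\langle e^{U_0}\rangle_0\le\delta^{-1/2}$.

\medskip\noindent\emph{Monotonicity in $t$.}
We drop the subscript $t$ and view
\[
X=\log\sum_{\sigma,\tau}e^{H(\sigma)+H(\tau)+U(\sigma,\tau)}-2\log\sum_\sigma e^{H(\sigma)}
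\]
as a function of the vector $(H(\sigma))_\sigma$. It is bounded and has bounded derivatives. Let $\nu(\sigma,\tau)\propto p(\sigma)p(\tau)e^{U(\sigma,\tau)}$. This probability measure is symmetric; call its marginal $r$. Writing $\partial_\sigma$ for the derivative in $H(\sigma)$,
\begin{align*}
\partial_\sigma X&=2r(\sigma)-2p(\sigma),\\
\partial_\sigma\partial_\tau X&=2\big(r(\sigma)-p(\sigma)\big)1_{\sigma=\tau}+2\nu(\sigma,\tau)-4r(\sigma)r(\tau)+2p(\sigma)p(\tau).
\end{align*}
For a measure $\pi$ on pairs, let $D[\pi]=\sum_{\sigma,\tau}\pi(\sigma,\tau)D(\sigma,\tau)$. Since $D(\sigma,\sigma)$ does not depend on $\sigma$, the term with $1_{\sigma=\tau}$ sums to zero against $D$. Since $D\ge0$ and $0<s\le1$, we get
\begin{align}
\Lambda&:=\sum_{\sigma,\tau}D(\sigma,\tau)\big(\partial_\sigma\partial_\tau X+s\,\partial_\sigma X\,\partial_\tau X\big)\notag\\
&=2D[\nu]-4(1-s)D[r\otimes r]-8sD[r\otimes p]+(2+4s)D[p\otimes p]\notag\\
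&\le2D[\nu]+6\langle D\rangle.\label{eq:Lambda}
\end{align}

Now apply \eqref{eq:interp} to $F=e^{sX}$. The two covariances differ by
\[
\frac{\beta^2N}2R(\sigma,\tau)^2-\beta^2qN\,R(\sigma,\tau)=\frac{\beta^2}2\big(D(\sigma,\tau)-Nq^2\big).
\]
Adding a constant to $H$ leaves $F$ unchanged, so $\sum_{\sigma,\tau}\partial_\sigma\partial_\tau F=0$ and the term $Nq^2$ contributes nothing. Also $s'=-3s/\delta$, and the explicit dependence of $U$ on $t$ contributes $-\frac{\beta^2}2D[\nu]$ to the derivative of $X$. Altogether, for $0<t<1$,
\[
\frac{\mathrm d}{\mathrm dt}\E e^{sX}
=\E\Big[se^{sX}\Big(\frac{\beta^2}4\Lambda-\frac{\beta^2}2D[\nu]-\frac3\delta X\Big)\Big]
\le\E\Big[se^{sX}\Big(\frac32\langle D\rangle-\frac3\delta X\Big)\Big]\le0,
\]
by \eqref{eq:Lambda}, $\beta<1$, and \eqref{eq:jensen}. As $\E e^{s_tX_t}$ is continuous on $[0,1]$, this proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
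Since $\langle e^{sU}\rangle\le\langle e^U\rangle^s$, the bound \eqref{eq:goal} also gives $\E\langle e^{\delta s_1D/2}\rangle_1\le\delta^{-1/2}$. This is exponential overlap concentration for all $\beta<1$, uniformly in the field.
\end{remark}

\section{Understanding the fixed point equation}\label{sec:fixed}

It remains to prove Lemma~\ref{lem:drift}. As in \cite[Section~7]{RW25}, we use concavity at a frozen value of $q$. For $h,v\ge0$, let
\[
\Phi(h,v)=\E\tanh(h+\sqrt v\,g),\qquad\Psi(h,v)=\E\tanh^2(h+\sqrt v\,g),\qquad\Gamma(h,v)=\E\,k(h+\sqrt v\,g),
\]
where $k=\tanh\cdot\sech^2$. The function $k$ is odd and positive on $(0,\infty)$. For $h>0$, a Gaussian density centered at $h$ is larger at any $y>0$ than at $-y$. Hence $\Gamma(h,v)>0$ for $h>0$, while $\Gamma(0,v)=0$. We have
\[
\tanh''=-2k,\qquad(\tanh^2)'=2k,\qquad k'=(1-\tanh^2)(1-3\tanh^2)\in[-1,1].
\]
Since $\Phi$ and $\Psi$ solve the heat equation $\partial_v=\frac12\partial_h^2$, it follows that
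\begin{equation}\label{eq:signs}
\partial_h^2\Phi=2\partial_v\Phi=-2\Gamma,\qquad\partial_h\Psi=2\Gamma\in[0,2],\qquad|\partial_v\Psi|\le1 .
\end{equation}

\begin{lemma}\label{lem:q}
For $\beta<1$ and $h\ge0$, the equation $q=\Psi(h,\beta^2q)$ has a unique solution $q(h)\in[0,1]$. It is continuous and nondecreasing in $h$, and $q(0)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:signs}, the map $q\mapsto\Psi(h,\beta^2q)$ is a $\beta^2$-contraction of $[0,1]$. It fixes $0$ when $h=0$. For $h'>h$, subtract the two fixed point equations and use \eqref{eq:signs}. This gives
\[
q(h')-q(h)=a+\eta\,\big(q(h')-q(h)\big)
\]
for some $0\le a\le2(h'-h)$ and $|\eta|\le\beta^2$. Hence $0\le q(h')-q(h)\le2(h'-h)/(1-\beta^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
By definition, $h_*$ is the largest solution of $\phi(h)=h/\theta$. Since $\Phi(0,v)=0$,
\[
\phi(h)=\Phi\big(h,\beta^2q(h)\big)=\int_0^h\E\sech^2\big(y+\beta\sqrt{q(h)}\,g\big)\dd y .
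\]
So $\phi(h)\le h$, and $\phi(h)/h\to1$ as $h\downarrow0$ by Lemma~\ref{lem:q}. If $\theta<1$, then $h_*=0$ and we may take $\kappa=1/\theta-1$.

Let $\theta>1$. Then $\phi(h)>h/\theta$ for small $h>0$. As $\phi$ is continuous and bounded, $h_*$ exists and is positive. Set
\[
\psi(h)=h/\theta-\Phi\big(h,\beta^2q(h_*)\big).
\]
This function vanishes at $0$ and $h_*$, and it is strictly convex on $[0,\infty)$ by \eqref{eq:signs}. Put $\kappa=-2\psi(h_*/2)/h_*>0$. Comparing $\psi$ with its chords over $[0,h_*/2]$ and $[h_*/2,h_*]$ gives
\[
\psi(h)\le-\kappa\,\ell(h)\quad\text{for }0\le h\le h_*,\qquad\psi(h)\ge\kappa\,\ell(h)\quad\text{for }h\ge h_* .
\]
Finally, $q$ is nondecreasing and $\Phi$ is nonincreasing in $v$. Hence $h/\theta-\phi(h)\le\psi(h)$ for $h\le h_*$, and $h/\theta-\phi(h)\ge\psi(h)$ for $h\ge h_*$. The lemma follows.
\end{proof}

\end{document}
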